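\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{a4wide}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\0}{{\bf 0}}
\newcommand{\U}{{\mathcal U}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\T}{{\mathcal T}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Cut}{Cut}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Recovering a Riemannian Manifold From One Receiver]{Recovering a Riemannian Manifold From One Receiver: An Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Tzou's theorem that solutions of the cubic wave equation, recorded at one point of a three-dimensional Riemannian manifold, determine a ball around that point up to isometry. The proof uses energy estimates, finite speed of propagation and two terms of Hadamard's parametrix. It needs neither microlocal analysis nor unique continuation.
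\end{abstract}

\maketitle

\section{Introduction}

Kurylev, Lassas and Uhlmann \cite{KLU} discovered that the nonlinear interaction of small waves can be used to reconstruct the space-time in which they travel. In their work, and in later papers such as \cite{LUW,FLO}, the waves are recorded in an open set. Tzou \cite{Tzo} showed that one receiver suffices for the cubic wave equation on a Riemannian manifold. Nursultanov, Oksanen and Tzou \cite{NOT} then recovered the conformal structure of a globally hyperbolic space-time from observations along one timelike curve, and Salo and Tzou \cite{ST} treated an elliptic analogue.

The two hyperbolic arguments create a singularity by a threefold interaction and steer it to the receiver by further interactions. The one in \cite{Tzo} differentiates the data five times and relies on the symbol calculus of intersecting Lagrangian distributions. The one in \cite{NOT} differentiates seven times and ends with the reconstruction theorem of \cite{FLO}. These are the only approaches that we know of. Here we prove the theorem of \cite{Tzo} from the linear and cubic terms of the data, without following any singularity.

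Let $(M_1,g_1)$ and $(M_2,g_2)$ be smooth, connected, complete Riemannian manifolds without boundary. (Completeness is also used in \cite{Tzo}, where it is made explicit in the last proposition.) Identify an open subset of $M_1$ with one of $M_2$ by a diffeomorphism, call the resulting set $\U$, and fix a point $\0\in\U$ and a time $T>0$. With $\Box_g=-\partial_t^2+\Delta_g$, consider
\begin{equation}\label{cubic}
\Box_g u+u^3=f,\qquad u=0\ \text{ for } t<-1.
\end{equation}
For $f\in C^4_0((-1,2T+1)\times\U)$ of small norm this has a unique solution up to time $2T+1$, and the data are
\[
L_{M,g,2T+1}f:=u(\cdot,\0)|_{(0,2T+1)}.
\]
We write $B_g(\0,T)$ for the open ball of radius $T$ about $\0$.

\begin{theorem}[Tzou]\label{main}
Suppose that $M_1$ and $M_2$ are three-dimensional and that $L_{M_1,g_1,2T+1}=L_{M_2,g_2,2T+1}$ on small sources. Then there is a diffeomorphism $\Phi:B_{g_1}(\0,T)\to B_{g_2}(\0,T)$ with $\Phi^*g_2=g_1$. It is the identity near $\0$.
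\end{theorem}

\begin{remark}
We do not assume that $g_1=g_2$ near $\0$. This is proved in Proposition \ref{local}. As in \cite{Tzo}, the number $1$ in the time intervals can be replaced by any positive number.
\end{remark}

The idea is as follows. The cubic term of the data determines the integrals $\int w\,v^2u$. Here $u$ and $v$ are linear waves with sources in $\U$, and $w$ is a backward wave issued from the receiver. Let $\gamma$ be a geodesic which starts at $\0$ and minimizes beyond length $R$, and let $v$ be a short pulse sent along $\gamma$. Then $v^2$ concentrates on the light ray $s\mapsto(s,\gamma(s))$, so we know the integral of $wu$ over that ray. We time $w$ so that it vanishes on the ray for $s\ge R$, and take for $u$ a spherical wave emitted from a point $z\in\U$ at time $t_0$. If
\[
t_0+d(z,\gamma(R))\ge R,
\]
then $u$ arrives too late and the integral is zero. If $u$ is emitted slightly earlier, the integral is positive, because $u$ and $w$ are positive just behind their fronts. This determines $d(z,\gamma(R))$, and these distances determine the ball.

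We only ask whether an integral vanishes, so the focal points which complicate \cite{Tzo} play no role. Moreover, we only send pulses along segments that minimize in both manifolds. That the cut times agree then follows from a few lines of geometry (Lemma \ref{cut}).

Several ingredients are borrowed. Expanding the data in the size of the source is the method of \cite{KLU}. Pairing the expansion with a backward wave, and inserting progressing waves which approximate delta functions, is done in \cite{LLPT} to recover the coefficient of a nonlinearity in Euclidean space; see also \cite{ST}. That the cubic self-interaction of one beam produces ray integrals appears in \cite{SS}. Lemma \ref{front} is Hadamard's construction \cite[\S17.4]{Hor}. The passage from distance functions to the metric in Section \ref{sec iso} is a version of a known argument \cite{KKL,HLOS,Tzo}. What we add is the ray identity for a single receiver and its use, through a sign, to measure distances. It takes the place both of the microlocal analysis in \cite{Tzo} and of the unique continuation theorem behind the linear results in \cite{KKL,HLOS}. Only the textbook facts recalled in Sections \ref{sec geo} and \ref{sec lin} are quoted without proof.

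\section{Preliminaries}

In this section $(M,g)$ is a connected, complete three-dimensional manifold with distance $d$ and volume density $dV$. Integrals over $\R\times M$ are taken with respect to $dt\,dV$.

\subsection{Distance and Cut Points}\label{sec geo}

For $z\in M$ and a unit vector $\theta\in T_zM$, the cut time is
\[
\tau(\theta)=\sup\{s>0\mid d(z,\exp_z s\theta)=s\}\in(0,\infty].
\]
The cut locus $\Cut(z)$ consists of the points $\exp_z(\tau(\theta)\theta)$ with $\tau(\theta)<\infty$. We use the following facts \cite[Chapter III]{Sak}. The function $\tau$ is continuous. The set $\Cut(z)$ is closed and has measure zero, and $x\in\Cut(z)$ if and only if $z\in\Cut(x)$. The map $\exp_z$ is a diffeomorphism from $\{s\theta\mid 0\le s<\tau(\theta)\}$ onto $M\setminus\Cut(z)$; we denote its inverse by $\exp_z^{-1}$. Each $x\notin\Cut(z)$ is joined to $z$ by exactly one minimizing geodesic.

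The function $d(\cdot,x)$ is $1$-Lipschitz and decreases at unit rate along any minimizing geodesic to $x$. So if it is differentiable at $z\ne x$, its gradient there is minus the initial velocity of that geodesic. In particular
\begin{equation}\label{grad}
|\nabla_zd(z,x)|=1,\qquad x=\exp_z\bigl(-d(z,x)\nabla_zd(z,x)\bigr).
\end{equation}
If $x\notin\Cut(z)\cup\{z\}$, this applies, and the vector in parentheses is $\exp_z^{-1}x$.

On $M\setminus\Cut(z)$ we have polar coordinates $(r,\theta)$ with $r=d(z,\cdot)$. In them
\[
dV=\mu^2\,dr\,d\theta,\qquad \Delta r=2\mu^{-1}\partial_r\mu,\qquad \mu=r\nu,
\]
where $\nu$ is smooth and positive on $M\setminus\Cut(z)$ and $\nu(z)=1$.

\subsection{The Linear Wave Equation}\label{sec lin}

Put $P=\partial_t^2-\Delta=-\Box_g$. Call a distribution on $\R\times M$ \emph{admissible} if its support meets every half-space $\{t\le b\}$ in a compact set. We use the following facts; see \cite[Chapter 3]{BGP} and \cite[\S23.2]{Hor}. The operator $P$ is a bijection on admissible distributions. Its inverse $E$ preserves smoothness, commutes with time translations, and has finite speed of propagation:
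\begin{equation}\label{speed}
\supp EF\subset\{(t,x)\mid t\ge s+d(y,x)\text{ for some }(s,y)\in\supp F\}.
\end{equation}
If $m\in\mathbb Z$ and $F\in L^1_{\rm loc}(\R;H^m)$ is admissible, then $EF\in C(\R;H^{m+1})$ and
\begin{equation}\label{energy}
\sup_{t\le b}\bigl(\|EF(t)\|_{H^{m+1}}+\|\partial_tEF(t)\|_{H^m}\bigr)\le C\int_{-\infty}^b\|F(t)\|_{H^m}\,dt.
\end{equation}
Here $C$ depends only on $m$, $b$ and a compact set containing $\supp F\cap\{t\le b\}$. On compact subsets of a three-dimensional manifold we have $H^1\subset L^6$ and $H^2\subset C^0$, and $H^2$ is an algebra.

\subsection{Point Sources and Short Pulses}

All our special waves come from one computation. For smooth functions $a(x)$, $\phi(x)$ and $p(t)$,
\begin{equation}\label{prog}
P\bigl(p(t-\phi)a\bigr)=p''(t-\phi)(1-|\nabla\phi|^2)a+p'(t-\phi)\T_\phi a-p(t-\phi)\Delta a,
\end{equation}
where $\T_\phi a=2\langle\nabla\phi,\nabla a\rangle+a\Delta\phi$. For $\phi=r$ the first term vanishes, and
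\begin{equation}\label{transport}
\T_ra=2\mu^{-1}\partial_r(\mu a).
\end{equation}

Fix $h\in C^\infty(\R)$ with $h=0$ on $(-\infty,0]$ and $h'>0$ on $(0,\infty)$. Let
\[
U_z=E\bigl(h(t)\delta_z\bigr)
\]
be the wave of a point source at $z$.

\begin{lemma}\label{front}
\textup{i)} We have $U_z\in C(\R;L^2)$. On $\R\times(M\setminus\{z\})$ the function $U_z$ is smooth, and it vanishes where $t\le d(z,x)$.

\textup{ii)} Let $x_0\notin\Cut(z)\cup\{z\}$. Then $U_z(t,x)>0$ whenever $t>d(z,x)$ and $(t,x)$ is close enough to $(d(z,x_0),x_0)$.
\end{lemma}

\begin{proof}
i) Since $\delta_z\in H^{-2}$, \eqref{energy} gives $U_z\in C^\infty(\R;H^{-1})$. Now apply elliptic regularity to $\Delta U_z=\partial_t^2U_z-h\delta_z$, and use \eqref{speed}.

ii) In polar coordinates about $z$, put $\alpha=(4\pi\nu)^{-1}$ and $a_0=\alpha/r=(4\pi\mu)^{-1}$. Away from $z$ we have $\T_ra_0=0$ by \eqref{transport}, and the product rule gives $\Delta a_0=r^{-1}(\Delta\alpha-\T_ra_0)=r^{-1}\Delta\alpha$. The function
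\[
a_1(\exp_zy)=\frac{1}{2\nu(\exp_zy)}\int_0^1(\nu\Delta\alpha)(\exp_zsy)\,ds
\]
is smooth on $M\setminus\Cut(z)$, and $\T_ra_1=\Delta a_0$ by \eqref{transport}. Let $h_1(t)=\int_0^th$ and $Z=a_0h(t-r)+a_1h_1(t-r)$. On $\R\times(M\setminus\Cut(z))$ we have
\[
PZ=h(t)\delta_z-h_1(t-r)\Delta a_1.
\]
Indeed, away from $z$ this is \eqref{prog}, and the flux of $-\nabla Z$ through small spheres about $z$ tends to $h(t)$.

Choose $\zeta\in C_0^\infty(M\setminus\Cut(z))$ equal to $1$ near the minimizing segment from $z$ to $x_0$. Then
\[
U_z=\zeta Z+E\bigl(\zeta h_1(t-r)\Delta a_1\bigr)-E\bigl([P,\zeta]Z\bigr).
\]
The source $[P,\zeta]Z$ is supported in $\{(t,y)\mid t\ge r(y),\ y\in\supp\nabla\zeta\}$. The minimizing segment is unique, so $r(y)+d(y,x_0)>r(x_0)$ on the compact set $\supp\nabla\zeta$. By \eqref{speed}, the last term therefore vanishes near $(r(x_0),x_0)$.

As $h_1=h'*t_+$, the middle term is the convolution in time of $h'$ with $Q=E(\zeta(t-r)_+\Delta a_1)$. The source of $Q$ is locally Lipschitz, so $Q\in C(\R;H^2)$ is continuous. By \eqref{speed}, $Q=0$ for $t\le r$. Thus, near $(r(x_0),x_0)$ and for $t>r=r(x)$,
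\[
U_z(t,x)=\int_0^{t-r}h'(s)\bigl[a_0(x)+(t-s-r)a_1(x)+Q(t-s,x)\bigr]\,ds.
\]
As $(t,x)\to(r(x_0),x_0)$, the bracket tends to $a_0(x_0)>0$, uniformly in $s$.
\end{proof}

Next fix a real $\psi\in C_0^\infty((0,1))$ with $\int\psi^2=1$, and put $\psi_\eps(t)=\eps^{-1/2}\psi(t/\eps)$ for $0<\eps<1$.

\begin{lemma}\label{pulse}
Let $a\in C_0^\infty(M)$ and let $\phi$ be smooth near $\supp a$, both real valued. Define
\[
F_\eps=\psi_\eps''(t-\phi)(1-|\nabla\phi|^2)a+\psi_\eps'(t-\phi)\T_\phi a.
\]
If $q\in L^2(\R\times M)$ has compact support and is continuous on $\R\times\supp a$, then
\[
\lim_{\eps\to0}\int_{\R\times M}q\,(EF_\eps)^2=\int_Mq(\phi(x),x)\,a(x)^2\,dV.
\]
\end{lemma}

\begin{proof}
By \eqref{prog}, $EF_\eps=\psi_\eps(t-\phi)a+\rho_\eps$ with $\rho_\eps=E(\psi_\eps(t-\phi)\Delta a)$. Since $\psi_\eps^2$ is an approximate identity, the square of the first summand gives the stated limit.

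Choose $b$ with $\supp q\subset\{t\le b\}$. The source of $\rho_\eps$ is bounded in $L^2(\R\times M)$, so by \eqref{energy}, $\rho_\eps(t)$ is bounded in $H^1\subset L^6$ for $t\le b$. The primitive $\Psi_\eps(t)=\int_0^t\psi_\eps$ is uniformly $O(\eps^{1/2})$, and $\rho_\eps=\partial_tE(\Psi_\eps(t-\phi)\Delta a)$. So \eqref{energy} also gives $\|\rho_\eps(t)\|_{L^2}=O(\eps^{1/2})$ for $t\le b$. By interpolation, $\rho_\eps\to0$ in both $L^2$ and $L^4$ on $\supp q$. The two remaining terms are bounded by
\[
2\sup_{\R\times\supp a}|q|\;\|a\|_{L^2}\|\rho_\eps\|_{L^2(\supp q)}
\quad\text{and}\quad
\|q\|_{L^2}\|\rho_\eps\|^2_{L^4(\supp q)},
\]
so they tend to zero.
\end{proof}

\section{Analysis of the Cubic Interaction}

From now on we assume the hypotheses of Theorem \ref{main}. An index $j\in\{1,2\}$ marks the objects belonging to $(M_j,g_j)$. Let $\F$ be the space of real smooth functions supported in $[c,\infty)\times K$ for some $c>-1$ and some compact $K\subset\U$.

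\subsection{Two Integral Identities}

Given $t_*\in(0,2T)$, define the backward waves
\[
w_j(t,x)=U^j_\0(t_*-t,x).
\]
They are supported in $\{t+d_j(\0,x)\le t_*\}$.

\begin{lemma}\label{ident}
For all $f,k\in\F$, the two numbers
\[
\int_{\R\times M_j}w_jf\qquad\text{and}\qquad\int_{\R\times M_j}w_j\,(E_jk)\,(E_jf)^2
\]
are independent of $j$.
\end{lemma}

\begin{proof}
For small $\lambda$, let $u_j$ solve \eqref{cubic} on $M_j$ with source $-\lambda f$, up to time $t_*$. Delay this source by one unit of time and cut it off smoothly between $t_*+1$ and $2T+1$. The result is a source supported in $(0,2T+1)\times\U$, to which the hypothesis applies. Since \eqref{cubic} is invariant under time translations, we get $u_1(t,\0)=u_2(t,\0)$ for all $t\le t_*$.

The equation reads $u_j=\lambda E_jf+E_j(u_j^3)$. By \eqref{speed} and \eqref{energy}, it is solved by contraction in $C((-\infty,t_*];H^2)$, and
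\[
u_j=\lambda E_jf+\lambda^3E_j\bigl((E_jf)^3\bigr)+O(\lambda^5)
\]
in that space, hence uniformly. So for $t\le t_*$ the values of $E_jf$ and of $E_j((E_jf)^3)$ at $(t,\0)$ are independent of $j$.

If $F$ is smooth and admissible, then $\supp w_j\cap\supp E_jF$ is compact. Since $P_jw_j=h(t_*-t)\delta_\0$, integration by parts gives
\[
\int_{\R\times M_j}w_jF=\int_{-\infty}^{t_*}h(t_*-t)\,(E_jF)(t,\0)\,dt.
\]
Hence $\int w_jf$ and $\int w_j(E_jf)^3$ are independent of $j$. In the latter, replace $f$ by $f+sk$ and take the coefficient of $s$.
\end{proof}

We shall apply Lemma \ref{pulse} with $q=w_jE_jk$. This function has compact support, and by Lemma \ref{front} it is square integrable and continuous away from $x=\0$.

\subsection{Standing Pulses and the Metric Near the Receiver}

\begin{proposition}\label{local}
We have $g_1=g_2$ near $\0$.
\end{proposition}

\begin{proof}
Take $t_*=T$ and $\Omega=(-1,\infty)\times(\U\setminus\{\0\})$. The first identity of Lemma \ref{ident} gives $w_1\,dV_1=w_2\,dV_2$ on $\Omega$.

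In Lemma \ref{pulse}, take $a\in C_0^\infty(\U\setminus\{\0\})$ and let $\phi$ be a constant $t_0>-1$. Then $F_\eps=\psi_\eps''(t-t_0)a$ belongs to $\F$ and does not involve the metric. Put $f=F_\eps$ in the second identity and let $\eps\to0$. Since $a$ and $t_0$ are arbitrary, we obtain $w_1(E_1k)\,dV_1=w_2(E_2k)\,dV_2$ on $\Omega$. Therefore $E_1k=E_2k$ on the open set $W=\Omega\cap\{w_1\ne0\}$, for every $k\in\F$.

For $v\in C_0^\infty(W)$, take $k=P_1v$. Then $E_2k=E_1k=v$ on $W$, and so $P_2v=k=P_1v$ on $W$. Thus $g_1=g_2$ on the projection of $W$ to $\U$. By Lemma \ref{front} ii), this projection contains every $x\ne\0$ near $\0$. Equality at $\0$ follows by continuity.
\end{proof}

Choose $0<\delta<\min(1,T)$ so that $3\delta$ is less than both injectivity radii at $\0$, and so that the two balls of radius $3\delta$ about $\0$ coincide and carry the same metric. From now on we replace $\U$ by the ball of radius $\delta$, and shrink $\F$ accordingly. Then
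\begin{equation}\label{same d}
d_1=d_2\quad\text{on }\U\times\U,
\end{equation}
and the two metrics have the same polar coordinates about $\0$ and the same function $\mu$ in $\U$. For a unit vector $\theta$ at $\0$ we write $\gamma_j(s)=\exp^j_\0(s\theta)$, and $\tau_j(\theta)$ for the cut time.

\subsection{Travelling Pulses and Light Ray Integrals}

\begin{proposition}\label{ray}
Let $0<R<\min(\tau_1(\theta),\tau_2(\theta),T)$ and $t_*=2R$. Let $\kappa\in C^\infty(\R)$ be real, vanish near $(-\infty,0]$, and equal $1$ on $[\frac12\min(\delta,R),\infty)$. Then for every $k\in\F$ the number
\[
I_j(\theta)=\int_0^R\kappa(s)^2\,(w_jE_jk)(s,\gamma_j(s))\,ds
\]
is independent of $j$.
\end{proposition}

\begin{proof}
Choose $R'>R$ and an open set $\Theta$ of directions, containing $\theta$, on which $\tau_1,\tau_2>R'$. Let $\chi\in C_0^\infty(\Theta)$ be real. Let $\beta\in C^\infty(\R)$ be real, equal $1$ near $(-\infty,R]$, and vanish on $[R',\infty)$. In the polar coordinates $(r,\omega)$ of $M_j$ about $\0$, we apply Lemma \ref{pulse} with
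\[
\phi=r,\qquad a=\kappa(r)\beta(r)\chi(\omega)/\mu_j.
\]
By \eqref{transport}, the source in that lemma is
\[
F_\eps=2\psi_\eps'(t-r)\kappa'(r)\chi(\omega)/\mu_j+2\psi_\eps'(t-r)\beta'(r)\chi(\omega)/\mu_j.
\]
The first term, which we call $f_\eps$, belongs to $\F$ and is the same for both $j$. The second term is supported in $\{t\ge r>R\}$. By \eqref{speed} and the triangle inequality, its wave is supported in $\{t+d_j(\0,x)>2R\}$, where $w_j=0$. Hence
\[
\int_{\R\times M_j}w_j(E_jk)(E_jf_\eps)^2=\int_{\R\times M_j}w_j(E_jk)(E_jF_\eps)^2
\ \longrightarrow\ \int_\Theta\chi(\omega)^2I_j(\omega)\,d\omega .
\]
In the limit we used that $dV_j=\mu_j^2\,dr\,d\omega$, and that $w_j$ vanishes where $t=r\ge R$. The left side is independent of $j$ by Lemma \ref{ident}. Since $\chi$ is arbitrary and $I_j$ is continuous on $\Theta$, we get $I_1(\theta)=I_2(\theta)$.
\end{proof}

\section{Recovering the Geometry}

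\subsection{Distances Up to the Cut Locus}

\begin{proposition}\label{dist}
If $0\le R\le\min(\tau_1(\theta),\tau_2(\theta),T)$, then
\[
d_1(z,\gamma_1(R))=d_2(z,\gamma_2(R))\qquad\text{for all }z\in\U.
\]
\end{proposition}

\begin{proof}
By continuity we may assume that $R$ is as in Proposition \ref{ray}, whose notation we keep. Put $x_j=\gamma_j(R)$. By symmetry it suffices to rule out $d_1(z,x_1)<d_2(z,x_2)$. This is an open condition on $z$, so we may also assume that $z$ lies outside the null set $\Cut_1(x_1)\cup\gamma_1(\R)$.

By the triangle inequality the functions
\[
\ell_j(s)=s-d_j(z,\gamma_j(s))
\]
are nondecreasing, and by assumption $\ell_2(R)<\ell_1(R)$. The function $\ell_1$ is smooth near $R$, and $\ell_1'(R)>0$. Otherwise the gradient of $d_1(z,\cdot)$ at $x_1$ would be $\dot\gamma_1(R)$, and \eqref{grad} would put $z$ on $\gamma_1$. Take $s_0<R$ close to $R$ and set $t_0=\ell_1(s_0)$. Then $t_0\ge\ell_1(0)>-1$, and
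\begin{equation}\label{timing}
\ell_2<t_0\ \text{ on }[0,R],\qquad \ell_1\le t_0\ \text{ on }[0,s_0],\qquad \ell_1>t_0\ \text{ on }(s_0,R].
\end{equation}

We now emit a spherical wave from $z$ at time $t_0$. Choose a real function $\eta\in C^\infty(M_1)$, independent of $s_0$, which vanishes near $z$ and equals $1$ outside a compact subset of $\U\setminus\{x_1\}$. Put
\[
u(t,x)=\eta(x)\,U^1_z(t-t_0,x),\qquad k=P_1u.
\]
By Lemma \ref{front} i), $u$ is smooth, and $k$ is supported where $x\in\supp\nabla\eta$ and $t\ge t_0+d_1(z,x)$. So $k\in\F$ and $E_1k=u$. By \eqref{speed} and \eqref{same d}, $E_jk$ vanishes where $t\le t_0+d_j(z,x)$, for both $j$. That is,
\[
(E_jk)(s,\gamma_j(s))=0\qquad\text{whenever }\ell_j(s)\le t_0.
\]
For $s_0$ close to $R$ we have $\kappa(s)=\eta(\gamma_1(s))=1$ on $[s_0,R]$. Thus \eqref{timing} gives $I_2(\theta)=0$ and
\[
I_1(\theta)=\int_{s_0}^RU^1_\0(2R-s,\gamma_1(s))\;U^1_z(s-t_0,\gamma_1(s))\,ds.
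\]
For $s_0<s<R$ we have $2R-s>d_1(\0,\gamma_1(s))$ and $s-t_0>d_1(z,\gamma_1(s))$. As $s_0\to R$, the arguments of the two factors tend to $(d_1(\0,x_1),x_1)$ and $(d_1(z,x_1),x_1)$, uniformly in $s$. The point $x_1$ differs from $\0$ and $z$ and is a cut point of neither. By Lemma \ref{front} ii), both factors are therefore positive once $s_0$ is close enough to $R$. Then $I_1(\theta)>0=I_2(\theta)$, contrary to Proposition \ref{ray}.
\end{proof}

\begin{lemma}\label{cut}
For every unit vector $\theta$ at $\0$ we have $\min(\tau_1(\theta),T)=\min(\tau_2(\theta),T)$.
\end{lemma}

\begin{proof}
Suppose that, say, $R:=\tau_1(\theta)<\min(\tau_2(\theta),T)$, and put $x_j=\gamma_j(R)$. Since $x_2\notin\Cut_2(\0)$, we have $\0\notin\Cut_2(x_2)$. So $\gamma_2$ minimizes on $[-\eps,R]$ for some $\eps\in(0,\delta)$. Proposition \ref{dist} with $z=\gamma_1(-\eps)=\gamma_2(-\eps)$ gives $d_1(z,x_1)=R+\eps$, so $\gamma_1$ also minimizes on $[-\eps,R]$. Hence $\0\notin\Cut_1(x_1)$. But $x_1\in\Cut_1(\0)$ by the choice of $R$, a contradiction.
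\end{proof}

\subsection{From Distances to the Isometry}\label{sec iso}

\begin{proof}[Proof of Theorem \ref{main}]
Write $B_j=B_{g_j}(\0,T)$. Every $x\in B_1$ equals $\gamma_1(R)$ for some $\theta$ and some $R<T$ with $R\le\tau_1(\theta)$. By Lemma \ref{cut} and Proposition \ref{dist}, the point $y=\gamma_2(R)\in B_2$ satisfies
\begin{equation}\label{match}
d_1(z,x)=d_2(z,y)\qquad\text{for all }z\in\U.
\end{equation}
In the same way, every $y\in B_2$ satisfies \eqref{match} for some $x\in B_1$.

For $x\in B_1$, let $\U_x=\U\setminus(\Cut_1(x)\cup\{x\})$, a nonempty open set. If \eqref{match} holds and $z\in\U_x$, then $d_2(\cdot,y)$ is smooth near $z$, with the same value and gradient at $z$ as $d_1(\cdot,x)$. By \eqref{grad},
\[
y=\exp_z^2\bigl((\exp_z^1)^{-1}x\bigr).
\]
So $y=\Phi(x)$ is determined by $x$. The same $z$ serves for all points near $x$, so $\Phi$ is smooth. Exchanging the manifolds, we see that $\Phi:B_1\to B_2$ is a diffeomorphism. By \eqref{same d} it is the identity on $\U$.

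Finally, fix $x\in B_1$ and let $z\in\U_x$. The function $d_1(z,\cdot)$ is smooth near $x$, and hence $d_2(z,\cdot)=d_1(z,\cdot)\circ\Phi^{-1}$ is smooth near $\Phi(x)$. By \eqref{grad}, the differential $\xi_z$ of $d_1(z,\cdot)$ at $x$ has length one for both $g_1$ and $\Phi^*g_2$. The covector $-d_1(z,x)\xi_z$ is $g_1$-dual to $(\exp_x^1)^{-1}z$, so it ranges over a nonempty open subset of $T_x^*M_1$ as $z$ ranges over $\U_x$. On this open set the quadratic forms dual to $g_1$ and $\Phi^*g_2$ agree. They are therefore equal, and $\Phi^*g_2=g_1$.
\end{proof}

\end{document}
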